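\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\items}{\mathcal{Z}}
\DeclareMathOperator{\tr}{transfer}
\DeclareMathOperator{\pr}{probes}

\title{The Price of Resizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resizable data structure occupies a prefix of memory whose length tracks its current contents. Recent work on resizable retrieval gives a very compact constant-time allocator for objects of $O(1)$ words. We determine what resizing costs when the objects themselves grow and shrink. For $k\ge 2$ arrays of up to $s$ words each, with $\rho$ wasted bits per array, the optimal amortized update time is $\Theta(1+\log s/\log\rho)$, whenever $\rho$ is at least one word and at least $\log^3(ks)$. The same trade-off governs a single resizable queue, and the classical problem of keeping three stacks in a fixed memory. The lower bound holds in the cell-probe model, for randomized data structures with arbitrary encodings. For resizable arrays it needs only appends and allows arbitrarily slow queries. Thus constant update time forces polynomial waste, already for two arrays.
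\end{abstract}

\section{Introduction}
\label{sec:intro}

A data structure is resizable if the memory it occupies is governed by what it stores now, and not by a capacity fixed in advance. The simplest example is an array of $w$-bit words that grows and shrinks at one end. Written at the front of memory, it wastes nothing, and every operation takes constant time.

Space-efficient data structures rarely consist of one such array. They have many buckets, blocks or subtrees, which change size independently and share one address space. They therefore need an \defn{allocator} that maintains $k$ arrays, each of at most $s$ words, under the following operations:
\begin{itemize}
\item \textbf{Push($i,x$):} Append the word $x$ to array $i$.
\item \textbf{Pop($i$):} Remove and return the last word of array $i$.
\item \textbf{Read($i,p$)} and \textbf{Write($i,p,x$):} Access position $p$ of array $i$.
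\end{itemize}
If the allocator stays within the first $N+rk$ memory cells whenever the arrays hold $N$ words in total, we say that it wastes $r$ words per array.

For small objects, allocation now has an excellent solution. Answering a question of Demaine, Meyer auf der Heide, Pagh, and P\u{a}tra\c{s}cu~\cite{DMPP06}, Kuszmaul, Putterman, Xu, Zhou, and Zhou~\cite{KPXZZ26} built a resizable retrieval data structure with constant-time operations. From it they derived an allocator for objects of $O(\log U)$ bits, named by keys in $[U]$. Its overhead is $O(\log\log U)$ bits per object, plus $U^\varepsilon$ bits for hash functions. They suggest that such a tool could remove much of the work of memory management from the design of space-efficient data structures.

For large, growing objects, known allocators give up either space or time. Paging achieves constant time but wastes about $\sqrt{s}$ words per array~\cite{BCDMS99,RR03}. The adapters of Li, Liang, Yu, and Zhou~\cite{LLYZ23a} store two arrays with no waste at all, but move $O(\log s)$ words per update. The difficulty is an old one. Two stacks can share a \emph{fixed} memory by growing toward each other, but the classical methods for three stacks repeatedly repack the memory~\cite{Gar64}, \cite[\S2.2.2]{Knu97}.

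It is not obvious that any of this is necessary. A data structure need not store words verbatim, and static retrieval shows that coding can eliminate the cost of locating data almost entirely~\cite{DP08}. To our knowledge, nothing has ruled out an allocator with constant time and $O(1)$ wasted words per array.

\paragraph{This paper: The optimal trade-off.}
We rule out such an allocator, and we determine the trade-off between waste and time. We use the word \emph{list} for a stack or a queue.

\begin{theorem}\label{thm:main}
Let $k\geq 1$, $s\ge2$, $r$ and $w\ge\log(2ks)$ be integers such that $ks$ is sufficiently large, $1\le r\le s$, and $rw\ge\log^3(ks)$. Consider the following problems, in which each list holds at most $s$ words and the data structure may waste $rk$ cells:
\begin{enumerate}
\item maintaining $k\ge2$ stacks in resizable memory;
\item maintaining $k\ge1$ queues in resizable memory;
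\item maintaining $k\ge3$ stacks, holding at most $n=\lfloor k/3\rfloor s$ words in total, in a fixed memory of $n+rk$ cells.
\end{enumerate}
For each of them, the optimal amortized time per update is
\[
\Theta\left(1+\frac{\log s}{\log (rw)}\right).
\]
The upper bound is deterministic, runs on the word RAM, and supports reads and writes at any position in $O(1)$ worst-case time. The lower bound holds for randomized data structures in the cell-probe model, and does not need the assumption $rw\ge\log^3(ks)$.
\end{theorem}

For example, take three stacks that hold $n$ words in total, with $w=\Theta(\log n)$. Constant time is possible exactly when $n^{\Omega(1)}$ extra words are available. With $\log^3 n$ extra words, the optimal time is $\Theta(\log n/\log\log n)$. The theorem also shows that the adapters of~\cite{LLYZ23a} are optimal up to a factor $O(\log\log s)$ when $w=\Theta(\log s)$. More broadly, resizable data structures do not compose for free: one stack needs no waste and constant time, while two stacks cannot have both.

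The theorem has two limitations. Its upper bound is amortized, and we do not match the lower bound when $rw<\log^3(ks)$. In particular, for two arrays with $O(1)$ wasted words and $w=\Theta(\log s)$, the gap between $\log s/\log\log s$ and $\log s$ remains.

The upper bound, in Section~\ref{sec:upper}, is the easier half. It cuts each array into pages of geometrically varying sizes, kept in a redundant counter as in the resizable arrays of Tarjan and Zwick~\cite{TZ24}. Their data structure obtains its blocks from an external memory manager. Here there is no such manager, so we group pages by size, in the spirit of Munro~\cite{Mun86}, and arrange that pages can be merged and split without ever opening a gap.

\paragraph{The lower bound.}
Our main contribution is the lower bound in Section~\ref{sec:lower}. The closest earlier work is the cell-probe lower bound of Li, Liang, Yu, and Zhou~\cite{LLYZ23b} for succinct dictionaries, which is also the source of the time lower bound in~\cite{KPXZZ26}. We borrow its guiding idea, that a succinct data structure has no room to remember the order of its updates. Like that work, we count probes with the information-transfer tree of P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. Tarjan and Zwick~\cite{TZ24} prove a trade-off of a similar shape for a single array, but in a block-allocation model and for a restricted class of implementations that store words verbatim.

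The argument of~\cite{LLYZ23b} draws on the order in which many distinct keys are updated. With two stacks, the only freedom is which stack receives the next word, and two new ingredients are needed.

The first is a hard distribution that is unpredictable at every time scale at once. The height of one stack follows a straight line plus a sum of shallow tent functions with random signs, one layer of tents for each scale. Each tent changes the push rate only slightly, but it shifts \emph{which} words are pushed during a short window of time.

The second is a way to turn this shift into probes. Because the memory cannot remember the signs, we can sample two executions that begin and end in the same memory state but push disjoint sets of words during a typical window. Suppose that the cells probed in that window are rarely probed in other windows. Then the two executions compute a large common output from inputs that have too little in common. A single inequality on mutual information gives the contradiction, however the words are encoded.

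\paragraph{A corollary for retrieval.}
Theorem~\ref{thm:main} shows where the allocator of~\cite{KPXZZ26} must stop. Suppose that the value of a key may be extended one word at a time. Then constant time and polylogarithmic overhead per key are possible only if values have polylogarithmic length, however slow the queries are. This is Corollary~\ref{cor:retrieval}. It does not affect the known bounds for retrieval with fixed-length values.

\paragraph{The model.}
Logarithms are base $2$, and an \defn{item} is a $w$-bit word. A \defn{resizable} data structure with waste $R$ keeps all cells after the first $N+R$ blank when its lists hold $N$ items. An operation that changes the total from $N$ to $N'$ touches only the first $\max\{N,N'\}+R$ cells. A \defn{fixed-memory} data structure is promised that $N\le n$ and has $n+R$ cells. Answers must always be correct.

In the lower bound we charge only for reading or writing a cell~\cite{Yao81}. The data structure has free access to a random tape, and is told for free how many insertions and removals each list has undergone. Nothing else persists between operations except the memory. In the upper bound we use the fact that the most significant bit of a word can be found in constant time~\cite{FW93}.

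\section{Our Allocator}
\label{sec:upper}

We first treat stacks with random access. Fix a power of two $b$ with $2\le b\le s$, and let $L=\lfloor\log_b s\rfloor$.

\paragraph{Pages.}
Number the items of a stack from $0$, starting at the bottom. A \defn{page} of level $i\in\{0,\dots,L\}$ with number $p$ consists of items $pb^i,\dots,(p+1)b^i-1$ of one stack, stored in consecutive cells. We write $c_i$ for the number of level-$i$ pages of the stack under discussion. The following holds between operations.

\begin{invariant}\label{inv:pages}
From bottom to top, each stack is a sequence of pages of non-increasing level. For every $i$ we have $c_i<3b$, and if $c_{i+1}>0$ then $c_i>0$.
\end{invariant}

\paragraph{Storage structure.}
The memory begins with a \defn{directory} of fixed size, and we measure addresses from the end of the directory. After it come \defn{zones} $L,L-1,\dots,0$, in this order. Zone $i$ holds the level-$i$ pages of all stacks, in arbitrary order. There are no gaps inside or between zones. Hence the address of a level-$i$ page is a multiple of $b^i$, and zone $i$ begins at a multiple of $b^{i+1}$. The directory stores the following.
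\begin{itemize}
\item The boundaries of the zones and the height of every stack.
\item For each stack and level, the count $c_i$, the number of the lowest page of that level, and the addresses of the pages. These pages have consecutive numbers and there are at most $3b$ of them, so we index the addresses by page number modulo $4b$.
\item For each zone $i$, the stack and page number of every page in it. The zone has at most $3bk$ consecutive pages, so we index this table by $\text{address}/b^i$ modulo a power of two between $4bk$ and $8bk$.
\item A table giving $\lfloor j/\log b\rfloor$ for $0\le j\le\log s$.
\end{itemize}
There are $O(kb\log s)$ entries of $O(\log(ks))$ bits each, and we pack them into words. Using the directory, we can \defn{swap} any two level-$i$ pages in $O(b^i)$ time.

\paragraph{Operations.}
Two subroutines move items between levels $i$ and $i+1$ of a stack. Each takes $O(b^{i+1})$ time.
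\begin{itemize}
\item To \defn{merge}, take the lowest $b$ level-$i$ pages of the stack. For $j=1,\dots,b$, swap the $j$-th of them with the $j$-th page of zone $i$. Then move the boundary between zones $i+1$ and $i$ past these pages, so that they become the last page of zone $i+1$. Only pages of higher level lie below them in the stack, so they form a valid level-$(i+1)$ page.
\item To \defn{split}, swap the highest level-$(i+1)$ page of the stack with the last page of zone $i+1$. Then move the same boundary back, so that this page becomes the first $b$ pages of zone $i$.
\end{itemize}
A push appends a page to zone $0$. Then, for $i=0,1,\dots$, it merges at level $i$ as long as it finds $c_i=3b$. A pop swaps the top item of the stack with the last page of zone $0$ and removes it. Then, for $i=0,1,\dots$, it splits into level $i$ as long as it finds $c_i=0$ and $c_{i+1}>0$. Both operations restore Invariant~\ref{inv:pages}.

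\begin{claim}\label{clm:amortized}
Pushes and pops take $O(1+L)$ amortized time.
\end{claim}

\begin{proof}
Fix a stack. Call a merge or split between levels $i$ and $i+1$ an $i$-event, and call a push or pop a $(-1)$-event. An $i$-event occurs only when $c_i\in\{0,3b\}$, and it leaves $c_i\in\{b,2b\}$. The first $i$-event must be a merge. Otherwise $c_i$ changes only in $(i-1)$-events, by one each time. So at least $b$ events of index $i-1$ precede the first $i$-event, and at least $b$ separate any two $i$-events. After $T$ updates there have been at most $T/b^{i+1}$ events of index $i$. They cost $O(T)$ in total, for each $i<L$.
\end{proof}

\begin{claim}\label{clm:access}
Any position can be read or written in $O(1)$ time.
\end{claim}

\begin{proof}
Suppose that the $d$-th item from the top lies in a level-$i$ page. By Invariant~\ref{inv:pages},
\[
b^{i-1}<d\le\sum_{j\le i}3b^{j+1}\le b^{i+4}.
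\]
The most significant bit of $d$ therefore determines $i$ up to a constant number of candidates. We test each candidate against the range of pages recorded in the directory, and then look up the address of the page.
\end{proof}

\paragraph{Queues.}
We use the standard representation of a double-ended queue as two stacks $A$ and $B$ placed bottom to bottom. Suppose that we must pop from $A$ while it is empty and $B$ holds $d\geq 1$ items. We reverse $B$ in place, move $\lceil d/2\rceil$ items from $B$ to $A$ by pops and pushes, and reverse both stacks in place. This takes $O(d)$ stack operations. It lowers $\bigl||A|-|B|\bigr|$ from $d$ to at most $1$, whereas an ordinary update raises it by at most $1$. So each update causes $O(1)$ stack operations in the amortized sense.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $b$ be the largest power of two not exceeding $\min\{(rw)^{1/4},s\}$. The only waste is the directory. Since $\log(ks)\le(rw)^{1/3}$, its size is
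\[
O\bigl(kb\log^2(ks)\bigr)=O\bigl(k(rw)^{11/12}\bigr)
\]
bits, which is at most $rk$ words once $ks$ is large enough. By Claim~\ref{clm:amortized}, updates take $O(1+\log s/\log(rw))$ amortized time, and Claim~\ref{clm:access} gives random access. A resizable data structure also solves the fixed-memory problem.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We prove one lower bound for a fixed memory that is always full. All three parts of Theorem~\ref{thm:main} will follow from it.

\subsection{The Hard Distribution}

\paragraph{Units.}
The data structure maintains $m$ \defn{units}, all of the same kind. Each unit has a stack called its \defn{reservoir}, which is first filled with $s$ items. The unit then takes \defn{steps}, each of type $0$ or type $1$.
\begin{itemize}
\item A \defn{stack unit} has two further stacks $A$ and $B$, initially empty. A step pops the reservoir, and then pushes a new item on $A$ (type $1$) or on $B$ (type $0$).
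\item A \defn{queue unit} has one queue, initially empty. A step pops the reservoir and enqueues a new item. A step of type $1$ then dequeues an item and enqueues another new item.
\end{itemize}
In each \defn{round}, every unit takes one step, in a fixed order. Each step inserts as many items as it removes, so exactly $n=ms$ items are present between rounds.

The $i$-th item ever inserted into a given list has the \defn{name} $(\text{list},i)$. We assign an independent uniform word to every name, and write $\items$ for this assignment. Thus an item has the same value no matter in which round it is inserted.

We need only two properties of the data structure. Every removal returns the correct item. Between rounds, the memory determines all items present, given the random tape and the numbers of insertions and removals on each list.

\begin{proposition}\label{prop:core}
Let $m,r\ge1$ and $w\ge\max\{2,\log s\}$ be integers. Let $q=32rw^2$ and $h=\lfloor\log_q s\rfloor-1$, and suppose that $h\ge1$. There is a distribution on sequences of at most $s$ rounds on which any such data structure with $n+R$ cells, where $R\le rm$, makes at least $hms/256$ probes in expectation.
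\end{proposition}

\paragraph{Blocks, segments and windows.}
We perform $s'$ rounds, where $s'$ is the largest multiple of $q^{h+1}$ not exceeding $s$. Note that $s'\ge s/2$ and $h\le w$. For each level $\ell\in\{1,\dots,h\}$, cut the rounds into \defn{blocks} of $q^{\ell+1}$ rounds. Cut each block into $g=4rw$ \defn{segments}, and each segment into $8w$ \defn{windows} of $q^\ell$ rounds. This is consistent because $q=8wg$. For $\ell\ge2$, the windows of level $\ell$ are the blocks of level $\ell-1$. A window is \defn{central} if it is not among the first $2w$ or the last $2w$ windows of its segment.

\paragraph{The types of the steps.}
For each unit $j$ and each segment of each level, draw an independent uniform \defn{sign} $\sigma\in\{-1,+1\}$. If the segment has level $\ell$ and consists of rounds $u_0+1,\dots,u_1$, put
\[
\phi_{j,\ell}(u)=\frac{\sigma}{2w}\min\{u-u_0,\;u_1-u\}\qquad(u_0\le u\le u_1).
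\]
Now define
\[
a_j(u)=\Bigl\lfloor \frac u2+\sum_{\ell=1}^h\phi_{j,\ell}(u)\Bigr\rfloor .
\]
Since $h\le w$, the quantity inside the floor grows by an amount in $[0,1]$ from $u-1$ to $u$. So $a_j(u)-a_j(u-1)\in\{0,1\}$, and we take this to be the type of the step of unit $j$ in round $u$. Thus $a_j(u)$ counts the steps of type $1$ in the first $u$ rounds.

\begin{claim}\label{clm:flip}
Flipping the sign of unit $j$ in the segment above changes $a_j(u)$ only for $u_0<u<u_1$. If a central window of that segment has $\Delta$ rounds and begins just after round $u$, then the flip changes $a_j(u)$ by at least $2\Delta$.
\end{claim}

\begin{proof}
The function $\phi_{j,\ell}$ vanishes at $u_0$ and $u_1$, which gives the first statement. For the second, $\min\{u-u_0,u_1-u\}\ge2w\Delta$, so $|\phi_{j,\ell}(u)|\ge\Delta$. The flip moves the argument of the floor by at least the integer $2\Delta$.
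\end{proof}

\subsection{Two Executions with the Same Ending}

Fix a block $\beta$ of level $\ell$, and let $\Delta=q^\ell$ be the length of its windows. Let $\xi\in\{-1,+1\}^{mg}$ consist of the level-$\ell$ signs of all units in the $g$ segments of $\beta$. Until Section~\ref{sec:sum}, we condition on the random tape and on all other signs. The remaining randomness is $\items$ and $\xi$, which are independent.

Let $M_0$ and $M_1$ be the memory contents at the start and at the end of $\beta$. By Claim~\ref{clm:flip}, $M_0$ does not depend on $\xi$. Neither do the numbers of insertions and removals on each list at the two ends of $\beta$. So the following sets of names are all fixed: those present at the start, those present at the end, those inserted during $\beta$, and those removed during $\beta$. We form two strings of words, listing items in a fixed order of their names:
\[
V_0=(M_0,\ \text{items inserted during }\beta),\qquad
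V_1=(M_1,\ \text{items removed during }\beta).
\]

For a string $V$ and a set $J$ of positions, write $V|_J=\{(i,V[i]):i\in J\}$. The next claim says that no part of $V_0$ or $V_1$ can be compressed by more than $R$ words, even if that part is chosen adaptively.

\begin{claim}\label{clm:uniform}
Let $V$ be $V_0$ or $V_1$, and let $J$ be a random set of its positions, with arbitrary dependence on $V$. Then
\[
H(V|_J)\ge(\E|J|-R)\,w .
\]
\end{claim}

\begin{proof}
Let $D$ be the length of $V$. The memory has $n+R$ cells and determines the $n$ items present. The other words of $V$ are items with different names. So $V$ determines $D-R$ independent uniform words, and $H(V)\ge(D-R)w$. On the other hand, given $V|_J$, only $D-|J|$ words of $V$ remain unknown. Hence $H(V)\le H(V|_J)+(D-\E|J|)w$.
\end{proof}

We now sample a second sign vector $\xi'$ from the conditional distribution of $\xi$ given $(\items,M_1)$, independently of $\xi$. This gives a \defn{second execution} of $\beta$, with the same items $\items$. It starts in $M_0$ and ends in the same state $M_1$. The pair $(\items,\xi')$ has the same distribution as $(\items,\xi)$, so the two executions are identically distributed.

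\begin{claim}\label{clm:differ}
In expectation, $\xi$ and $\xi'$ differ in at least $mg/4$ coordinates.
\end{claim}

\begin{proof}
Since $M_1$ determines $n$ items,
\[
H(M_1\mid\items)=H(M_1)-I(M_1;\items)\le(n+R)w-nw=Rw\le mg/4 .
\]
Therefore
\[
\sum_e H(\xi_e\mid\items,M_1)\ \ge\ H(\xi\mid\items,M_1)\ \ge\ H(\xi\mid\items)-H(M_1\mid\items)\ \ge\ \tfrac34\,mg .
\]
Given $(\items,M_1)$, suppose that $\xi_e=1$ with probability $p$. Then $\xi_e\ne\xi'_e$ with probability $2p(1-p)=\frac12-2(p-\frac12)^2$. By Pinsker's inequality, the binary entropy function satisfies $1-H_2(p)\ge2(p-\frac12)^2$. So this probability is at least $H_2(p)-\frac12$. Averaging, and summing over $e$, gives at least $\frac34mg-\frac12mg$ differences.
\end{proof}

\subsection{Comparing the Executions Inside a Window}

Fix a central window $W$ of $\beta$. For the first execution, define the following sets.
\begin{itemize}
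\item $X$ and $Y$ are the names of the items inserted and removed during $W$.
\item $P$ is the set of cells probed during $W$.
\item $Q\subseteq P$ is the set of those cells that are also probed in another window of $\beta$.
\end{itemize}
Define $X',Y',P',Q'$ in the same way for the second execution. Let $\delta$ be the number of units on which $\xi$ and $\xi'$ differ in the segment containing $W$.

We first show that the two executions have more output than input in common.

\begin{claim}\label{clm:surplus}
$|Y\cap Y'|-|X\cap X'|\ge\Delta\delta$.
\end{claim}

\begin{proof}
We consider each unit separately. If its two signs agree, then both executions perform the same operations on it during $W$. It contributes equally to the two intersections, because each step inserts as many items as it removes.

Suppose that its signs differ, and let $W$ begin just after round $u$. Both executions remove the same $\Delta$ items from its reservoir. It remains to show that they insert no common item. Let $a$ and $a'$ be the values of $a_j(u)$ in the two executions, so that $|a-a'|\ge2\Delta$ by Claim~\ref{clm:flip}.

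In a stack unit, the first execution inserts items with indices in $(a,\,a+\Delta]$ into $A$, and items with indices in $(u-a,\,u-a+\Delta]$ into $B$. In a queue unit, it inserts items with indices in $(u+a,\,u+a+2\Delta]$. Replacing $a$ by $a'$ turns each of these intervals into one that is disjoint from it.
\end{proof}

The next lemma is the heart of the proof. It shows that this surplus can only be supplied by cells shared with other windows.

\begin{lemma}\label{lem:window}
\[
\E|Y\cap Y'|-\E|X\cap X'|\ \le\ 2\,\E|Q|+2R+\frac{4m+4\,\E|P|}{w}.
\]
\end{lemma}

\begin{proof}
Let $F=P\setminus Q$ and $F'=P'\setminus Q'$, and let $G=F\cap F'$. In the first execution, a cell of $F$ is touched only during $W$. So it holds its value from $M_0$ when $W$ begins, and its value from $M_1$ when $W$ ends. The same is true of $F'$ in the second execution.

Define the \defn{transcript} $T$ of the first execution to consist of:
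\begin{enumerate}
\item the $2m$ signs of $\xi$ and $\xi'$ in the segment containing $W$;
\item the values of the items in $X$;
\item for each cell of $P$, in order of first probe during $W$, its contents at the start of $W$, and two bits saying whether it lies in $F$ and whether it lies in $G$.
\end{enumerate}
The signs determine the operations of $W$, the numbers of insertions and removals made before it, and the sets $X,Y,X',Y'$. From $T$ we can therefore simulate the first execution throughout $W$. The simulation reveals the address of each cell of $P$, its contents at the end of $W$, and the items returned by the removals. It also reveals where $T$ ends, so the encoding is prefix-free. Define $T'$ symmetrically. Then
\[
H(T)+H(T')\ \le\ 4m+w\,\E\bigl[|X|+|X'|+|P|+|P'|\bigr]+2\,\E\bigl[|P|+|P'|\bigr].
\]

Together, $T$ and $T'$ determine the restriction of $V_0$ to the cells in $F\cup F'$ and the items in $X\cup X'$. By Claim~\ref{clm:uniform},
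\[
H(T,T')\ \ge\ w\bigl(\E|F\cup F'|+\E|X\cup X'|-R\bigr).
\]
We subtract, using $|P|+|P'|=|Q|+|Q'|+|F\cup F'|+|G|$. Since the executions are identically distributed, $\E|P'|=\E|P|$ and $\E|Q'|=\E|Q|$. This gives
\begin{equation}\label{eq:upper}
I(T;T')\ \le\ w\bigl(\E|G|+\E|X\cap X'|+2\,\E|Q|+R\bigr)+4m+4\,\E|P| .
\end{equation}

Now let $\Gamma$ be the restriction of $V_1$ to the cells in $G$ and the items in $Y\cap Y'$. The simulation above computes $\Gamma$ from $T$ alone. It also computes $\Gamma$ from $T'$ alone, because the two executions end in the same state $M_1$ and use the same items. A common function of $T$ and $T'$ has entropy at most $I(T;T')$. So, by Claim~\ref{clm:uniform} again,
\begin{equation}\label{eq:lower}
I(T;T')\ \ge\ H(\Gamma)\ \ge\ w\bigl(\E|G|+\E|Y\cap Y'|-R\bigr).
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower}, the terms $\E|G|$ cancel, and the lemma follows.
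\end{proof}

\subsection{Summing over Windows and Blocks}
\label{sec:sum}

Let $\pr(\beta)$ be the number of probes made during $\beta$. Let $\tr(\beta)$ count those for which the previous probe to the same cell occurred in an earlier window of $\beta$.

\begin{claim}\label{clm:block}
Every block $\beta$ satisfies
\[
4\,\E[\tr(\beta)]+\frac4w\,\E[\pr(\beta)]\ \ge\ \frac{m\,|\beta|}{16},
\]
where $|\beta|$ is the number of rounds in $\beta$.
\end{claim}

\begin{proof}
We have $|\beta|=q\Delta$. Combine Claim~\ref{clm:surplus} with Lemma~\ref{lem:window}, and sum over the $q/2$ central windows of $\beta$. Each segment has $4w$ central windows. So, by Claim~\ref{clm:differ}, the terms $\Delta\,\E\delta$ sum to at least
\[
4w\Delta\cdot\frac{mg}{4}=\frac{m\,|\beta|}{8}.
\]
The terms $2R+4m/w\le4rm$ sum to at most $2qrm$. This is at most $m|\beta|/16$, since $\Delta\ge q\ge32r$. The sizes $|P|$ sum to at most $\pr(\beta)$. Finally, a cell probed in $d\ge2$ windows of $\beta$ lies in $d$ of the sets $Q$, and contributes $d-1$ to $\tr(\beta)$. Hence the sizes $|Q|$ sum to at most $2\tr(\beta)$.

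This proves the claim for every fixed choice of the random tape and of the other signs. It follows in general by averaging.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $\Pi$ be the expected number of probes during the $s'$ rounds. A probe contributes to $\tr(\beta)$ for at most one block, namely the smallest block containing both it and the previous probe to the same cell. It contributes to $\pr(\beta)$ for one block on each level. Summing Claim~\ref{clm:block} over all blocks of all $h$ levels gives
\[
4\Pi+\frac{4h}{w}\,\Pi\ \ge\ \frac{h\,m\,s'}{16}.
\]
Since $h\le w$ and $s'\ge s/2$, we conclude that $\Pi\ge hms/256$.
\end{proof}

\subsection{Concluding Theorem~\ref{thm:main}}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
A push of a random item must modify the memory with probability at least $1/2$, which gives the bound $\Omega(1)$. So we may assume that $\log s/\log(rw)$ exceeds a large constant. In each case below we have $k\le5m$, and we apply Proposition~\ref{prop:core} with $R=rk$ and with $5r$ in place of $r$. This gives $h=\Theta(\log s/\log(rw))$.

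For part~3, group the stacks into $m=\lfloor k/3\rfloor$ stack units. The hard sequence has $O(ms)$ operations, including those that fill the reservoirs, and it costs $\Omega(hms)$ probes.

For parts~1 and~2, we supply the reservoirs ourselves. Use the resizable data structure for the stacks $A$ and $B$ of $m=\lfloor k/2\rfloor$ stack units, or for the queues of $m=k$ queue units. Place the $n=ms$ reservoir items in cells $R+1,\dots,R+n$, in the order in which they will be removed. To pop a reservoir, read the first cell that still holds a reservoir item, and blank it.

After $v$ such pops, the resizable data structure holds at most $v$ items, so it touches only the first $R+v$ cells. It therefore never meets the remaining reservoir items. The combination fits in $n+R$ cells and has the two properties needed for Proposition~\ref{prop:core}. The reservoirs account for at most $2ms$ probes. So the resizable data structure makes at least $hms/256-2ms=\Omega(hms)$ probes, in $O(ms)$ operations.

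In every case, averaging over the hard distribution gives a fixed sequence with at least this expected cost.
\end{proof}

In part~1, the resizable data structure receives only pushes. Its other operations matter only because they guarantee that the memory determines the items. This gives the following consequence for retrieval.

\begin{corollary}\label{cor:retrieval}
Consider a retrieval data structure that stores $k\ge2$ keys, whose values are strings of at most $s$ words, and that can append a word to the value of a key. Let $w\ge\log(2ks)$ and $1\le r\le s$. Suppose that it uses only the first $N+rk$ cells when the values have $N$ words in total. Then appends take
\[
\Omega\left(\frac{\log s}{\log(rw)}\right)
\]
amortized expected time, regardless of the query time. In particular, if appends take constant time and $r\le w^{O(1)}$, then $s\le w^{O(1)}$.
\end{corollary}

\begin{proof}
Insert $k$ fixed keys with empty values, and regard the resulting memory as the initial state. Treat the value of each key as a stack, and each append as a push. Queries show that the memory determines all items, so the proof of part~1 applies without change.
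\end{proof}

\begin{remark}
Randomized data structures, such as that of~\cite{KPXZZ26}, often meet their space bounds only with high probability. The resizable lower bounds still hold if the space bound fails with probability at most $(ks)^{-3}$ per operation. To see this, simulate each operation before carrying out its writes. At the first violation, decode the whole memory and switch to storing the lists consecutively, rewriting them in every later operation. One extra cell records the switch. Over $O(ks)$ operations, the switch occurs with probability $O((ks)^{-2})$ and then costs $O((ks)^2)$ probes in total. So the expected amortized cost rises by only $O(1)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCDMS99}
A.~Brodnik, S.~Carlsson, E.~D. Demaine, J.~I. Munro, and R.~Sedgewick.
Resizable arrays in optimal time and space.
In \emph{Proc.\ WADS}, 1999.

\bibitem{DMPP06}
E.~D. Demaine, F.~Meyer auf der Heide, R.~Pagh, and M.~P\u{a}tra\c{s}cu.
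De dictionariis dynamicis pauco spatio utentibus.
In \emph{Proc.\ LATIN}, 2006.

\bibitem{DP08}
M.~Dietzfelbinger and R.~Pagh.
Succinct data structures for retrieval and approximate membership.
In \emph{Proc.\ ICALP}, 2008.

\bibitem{FW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J.\ Comput.\ Syst.\ Sci.}, 47(3), 1993.

\bibitem{Gar64}
J.~V. Garwick.
Data storage in compilers.
\emph{BIT}, 4, 1964.

\bibitem{Knu97}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 1: Fundamental Algorithms}.
Addison-Wesley, third edition, 1997.

\bibitem{KPXZZ26}
W.~Kuszmaul, A.~Putterman, T.~Xu, H.~Zhou, and R.~Zhou.
Resizable retrieval.
arXiv:2606.15944, 2026.

\bibitem{LLYZ23a}
T.~Li, J.~Liang, H.~Yu, and R.~Zhou.
Dynamic ``succincter''.
In \emph{Proc.\ FOCS}, 2023.

\bibitem{LLYZ23b}
T.~Li, J.~Liang, H.~Yu, and R.~Zhou.
Tight cell-probe lower bounds for dynamic succinct dictionaries.
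In \emph{Proc.\ FOCS}, 2023.

\bibitem{Mun86}
J.~I. Munro.
An implicit data structure supporting insertion, deletion, and search in $O(\log^2 n)$ time.
\emph{J.\ Comput.\ Syst.\ Sci.}, 33(1), 1986.

\bibitem{PD06}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J.\ Comput.}, 35(4), 2006.

\bibitem{RR03}
R.~Raman and S.~S. Rao.
Succinct dynamic dictionaries and trees.
In \emph{Proc.\ ICALP}, 2003.

\bibitem{TZ24}
R.~E. Tarjan and U.~Zwick.
Optimal resizable arrays.
\emph{SIAM J.\ Comput.}, 53(5), 2024.

\bibitem{Yao81}
A.~C.-C. Yao.
Should tables be sorted?
\emph{J.\ ACM}, 28(3), 1981.

\end{thebibliography}

\end{document}
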